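\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,cite,hyperref}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf A Mass--Mixing Sum Rule and a Five-Parameter Minimal Seesaw Model from the Modular $A^\prime_5$ Group}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

\begin{abstract}
We study minimal seesaw models with the modular $A^\prime_5$ symmetry in which the lepton fields also carry a $Z_6$ character of the modular group. The neutrino sector is solved exactly for every value of the modulus. Up to terms of order $m^2_e/m^2_\mu$, it requires the normal mass ordering and obeys the sum rule $\tan^2\theta_{13}=\cos^2\theta_{12}\,\Delta m^2_{21}/\Delta m^2_{32}$, which is $2.1\sigma$ from the present central values. Two models are constructed, each retaining all the Yukawa and mass terms allowed by the symmetry. If the modulus lies on a CP-invariant line, the holomorphic model has six real parameters and places every oscillation parameter within its $2\sigma$ range. The non-holomorphic model, which uses an Eisenstein series of weight $-38$, has five and places every one within its $3\sigma$ range. Without any assumption on CP, the latter has six real parameters. The smallest numbers known before were seven for $A^\prime_5$ and six for any modular group.
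\end{abstract}

\newpage

\section{Introduction}\label{sec:intro}

Neutrino oscillation experiments now determine the two mass-squared differences at the percent level, and the JUNO results~\cite{JUNO} have sharpened the solar mixing angle. The global fit of Ref.~\cite{Capozzi} is summarized in Table~\ref{tab:fit} for the normal ordering (NO), which it prefers to the inverted ordering (IO) at $3.9\sigma$. The smallest type-I seesaw model~\cite{Minkowski} able to describe these data is the minimal seesaw model (MSM), with two right-handed neutrinos~\cite{FGY}. Its effective mass matrix
\begin{equation}
M_\nu=-M_{\rm D}M^{-1}_{\rm R}M^{\rm T}_{\rm D}
\label{eq:seesaw}
\end{equation}
has one vanishing eigenvalue, but the flavor mixing is left arbitrary.

Modular invariance constrains the mixing by turning the Yukawa couplings into modular forms of a modulus $\tau$~\cite{Feruglio,LiuDing19}. Wang, Yu and Zhou~\cite{WYZ} constructed the modular forms of the double covering group $A^\prime_5$ and placed the two right-handed neutrinos in one of its doublets. Their model has ten real parameters, or eight when an allowed term is set to zero, and it was analyzed numerically and in a small-$q$ expansion. Yao, Liu and Ding~\cite{YLD} then classified the $A^\prime_5$ models with weights up to six. They found viable ones with nine real parameters, or seven if the generalized CP (gCP) symmetry~\cite{NPPT} is imposed. The non-holomorphic framework~\cite{QuDing,QuLuDing} also leads to seven for this group~\cite{LiDing}.

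For other groups the smallest number known to us is six, counting both ${\rm Re}\,\tau$ and ${\rm Im}\,\tau$. It has been reached with holomorphic forms of $S^\prime_4$~\cite{DLY} and $2O$~\cite{DLLW}, and in the MSM with non-holomorphic forms of $S^\prime_4$~\cite{LLGWD}. The published best fit of Ref.~\cite{DLY} has $\sin^2\theta_{12}\approx0.329$, which now lies outside the $3\sigma$ range. Models with moduli placed at symmetric points also have six parameters, namely three in $M_\nu$ and the three charged-lepton masses~\cite{SLDK}.

In the present paper we keep the $A^\prime_5$ representations of Ref.~\cite{WYZ}, change the weights, and let the fields carry a character of the modular group, as proposed in general in Ref.~\cite{LiuDing21}. Apart from a scalar factor, our neutrino sector belongs to the class surveyed in Ref.~\cite{YLD}. We show that its $M_\nu$ depends only on the weight-two triplet. When the same triplet gives mass to the muon, the effective mass for beta decays equals $m_2$ for every $\tau$. Relations independent of the modulus are known in $A_4$ models~\cite{CKPS,CLLMR}, but this one is new to our knowledge. It accounts for $\theta_{13}$ at no cost in parameters. Two choices of the tau-lepton coupling then give models with six and five real parameters in a CP-conserving vacuum. The five-parameter count relies on that vacuum assumption. If ${\rm Re}\,\tau$ is counted as well, the second model still improves on all the $A^\prime_5$ models above, but only equals the best count for other groups.

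The paper is arranged as follows. The required modular multiplets are derived in Sec.~\ref{sec:forms}. In Sec.~\ref{sec:msm} we present the two models and solve them, and we conclude in Sec.~\ref{sec:sum}. Error bounds for the charged-lepton sector are proved in Appendix~\ref{app:A}, and the closed formulas are evaluated in Appendix~\ref{app:B}.

\begin{table}[t]
\centering
\caption{Oscillation parameters in the NO case, from Ref.~\cite{Capozzi}. The best-fit value of $\Delta m^2_{32}$ is $2.435\times10^{-3}~{\rm eV}^2$.}
\label{tab:fit}
\vspace{0.3cm}
\begin{tabular}{ccccc}
\toprule
Parameter & Best fit & $1\sigma$ range & $2\sigma$ range & $3\sigma$ range\\
\midrule
$\sin^2\theta_{12}$ & 0.3047 & 0.2993--0.3104 & 0.2940--0.3160 & 0.2888--0.3217\\
$\sin^2\theta_{13}/10^{-2}$ & 2.218 & 2.162--2.273 & 2.106--2.328 & 2.049--2.384\\
$\sin^2\theta_{23}$ & 0.4908 & 0.4703--0.5383 & 0.4557--0.5594 & 0.4439--0.5735\\
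$\delta/\pi$ & 1.186 & 1.052--1.343 & 0.920--1.647 & 0.790--1.951\\
$\Delta m^2_{21}/(10^{-5}~{\rm eV}^2)$ & 7.465 & 7.386--7.538 & 7.312--7.609 & 7.239--7.681\\
$\Delta m^2_{31}/(10^{-3}~{\rm eV}^2)$ & 2.509 & 2.496--2.523 & 2.483--2.538 & 2.469--2.555\\
\bottomrule
\end{tabular}
\end{table}

\section{Modular Multiplets}\label{sec:forms}

\subsection{Multiplets of low weights}

We use the representation matrices and product rules of Ref.~\cite{WYZ}. In the triplet ${\bf 3}$ one has $\rho(T)={\rm Diag}\{1,\omega,\omega^4\}$ with $\omega=e^{2\pi{\rm i}/5}$, and the first column of $\rho(S)$ is $(1,-\sqrt2,-\sqrt2)^{\rm T}/\sqrt5$. These matrices have unit determinant and preserve the bilinear form
\begin{equation}
a\cdot b\equiv a^{\rm T}Pb\;,\qquad
P=\begin{pmatrix}1&0&0\\0&0&1\\0&1&0\end{pmatrix}.
\end{equation}
Two triplets therefore give the singlet $a\cdot b$ and the triplet $P(a\times b)$, where $\times$ is the ordinary cross product. The Hermitian norm is denoted by $|a|$.

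The weight-one basis vectors $\widehat e_1,\dots,\widehat e_6$ of Ref.~\cite{WYZ} form a geometric progression $\widehat e_j=\widehat e_1z^{j-1}$. Its ratio is the Rogers--Ramanujan continued fraction
\begin{equation}
z=q^{1/5}\left(1-q+q^2-q^4+\cdots\right),\qquad q^{1/5}\equiv e^{2\pi{\rm i}\tau/5}\;,\qquad t\equiv z^5\;.
\label{eq:z}
\end{equation}
A form of level five and weight $k$ is thus $\widehat e^{\,k}_1$ times a polynomial in $z$ of degree at most $5k$, and these polynomials carry the $5k$-th symmetric power of a doublet~\cite{YLD}. We display only the polynomials, since a scalar factor common to a multiplet is absorbed by its coupling constant.

In this notation, the unique triplets $Y\propto Y^{(2)}_{\bf 3}$ and $Z\propto Y^{(4)}_{\bf 3}$ of Ref.~\cite{WYZ} are
\begin{equation}
Y=\begin{pmatrix}1-36t-t^2\\ 5\sqrt2\,z(1-3t)\\ 5\sqrt2\,z^4(3+t)\end{pmatrix},\qquad
Z=\begin{pmatrix}1+114t+114t^3-t^4\\ -\sqrt2\,z(1+171t+247t^2-57t^3)\\ -\sqrt2\,z^4(57+247t-171t^2+t^3)\end{pmatrix}.
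\label{eq:YZ}
\end{equation}
The unique sextet of weight one and the unique ${\bf 3}^\prime$ of weight two are
\begin{align}
Y^{(1)}_{\widehat{\bf 6}}&\propto\left(1-3t,\;5\sqrt2\,z,\;10z^2,\;10z^3,\;5\sqrt2\,z^4,\;-3-t\right)^{\rm T},\nonumber\\
Y^{(2)}_{{\bf 3}^\prime}&\propto\left(-w,\;5\sqrt2\,z^2(1+2t),\;5\sqrt2\,z^3(2-t)\right)^{\rm T},
\end{align}
with $w\equiv1+14t-t^2$. We also need the singlets of weights four and six,
\begin{equation}
I_4\equiv Y\cdot Y=1+228t+494t^2-228t^3+t^4\;,\qquad I_6\equiv Y\cdot Z=1-522t+\cdots\;,
\end{equation}
which are Klein's icosahedral invariants of degrees 20 and 30.

\subsection{Multiplets with a character}\label{sec:twist}

The Dedekind function defines a character $\chi$ of order six through $\eta^4(\gamma\tau)=(c\tau+d)^2\chi(\gamma)\eta^4(\tau)$. Fields carrying powers of $\chi$ transform under the finite modular group $A^\prime_5\times Z_6$~\cite{LiuDing21}. Since $\eta^4=q^{1/6}(1+\cdots)$ has no zeros in the upper half-plane, holomorphic multiplets with a character can be counted by reducing them to level five. Two cases are needed.

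First, let $G$ have weight three and transform as $\widehat{\bf 6}\otimes\chi$. Then $G/\eta^4$ transforms as a weight-one sextet. Its expansion contains only powers $q^{n/5}$ with $n/5\geq-1/6$, so that $n\geq0$. Hence $G$ is a multiple of $\eta^4Y^{(1)}_{\widehat{\bf 6}}$.

Second, let $G$ have weight eight and transform as ${\bf 3}\otimes\chi^{-1}$. Then $\eta^4G$ is a weight-ten triplet that vanishes at the cusp. Conversely, any such triplet is ${\cal O}(q^{1/5})$ and stays bounded after division by $\eta^4$. The character of the 50th symmetric power equals $51$, $-1$, $0$ and $1$ on the elements of $A_5$ of order $1$, $2$, $3$ and $5$, so there are $(153+15+12)/60=3$ triplets of weight ten. One of them, $I^2_4Y$, does not vanish at the cusp. The two triplets $I_4P(Z\times Y)$ and $I^2_4Y-I_6Z$ do vanish there. They are independent, because their products with $Y$ are $0$ and $I^3_4-I^2_6\not\equiv0$. Up to normalization, the general coupling is therefore $\eta^{-4}C_{\rm A}$ with
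\begin{equation}
C_{\rm A}=I^2_4\,Y-I_6\,Z+\kappa\,I_4\,P(Z\times Y)\;,
\label{eq:CA}
\end{equation}
where $\kappa$ is the ratio of the two coupling constants.

\subsection{A triplet of negative weight}\label{sec:maass}

Without supersymmetry, the couplings may be taken to be polyharmonic Maa{\ss} forms~\cite{QuDing}. These have the usual transformation law, grow at most polynomially in $y\equiv{\rm Im}\,\tau$, and are annihilated by $-4y^2\partial_\tau\partial_{\bar\tau}+2{\rm i}ky\,\partial_{\bar\tau}$. We use three results of Refs.~\cite{QuDing,QuLuDing} for forms of level $N$:
\begin{itemize}
\item For $k\geq3$ they are all holomorphic.
\item For $k=2$ the only additional form is the singlet $\widehat E_2$.
\item For $k<0$ they are spanned by the Eisenstein series attached to the cusps of $\Gamma(N)$.
\end{itemize}
By the first two results, all the uniqueness statements above remain valid. The twelve cusps of $\Gamma(5)$ carry ${\bf 1}\oplus{\bf 3}\oplus{\bf 3}^\prime\oplus{\bf 5}$, so by the third there is a single ${\bf 3}$ at each negative even weight. For $k=-38$ it is
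\begin{equation}
C_{\rm B}=y^{39}\sum_{\gamma\in\Gamma_\infty\backslash{\rm SL}(2,\mathbb Z)}\frac{(c\tau+d)^{38}}{|c\tau+d|^{78}}\;\rho(\gamma)^{-1}n_0\;,\qquad n_0\equiv(1,0,0)^{\rm T}\;,
\label{eq:CB}
\end{equation}
where $\Gamma_\infty=\{\pm T^n\}$ and $(c,d)$ is the lower row of $\gamma$.

The terms of this sum have norm $|c\tau+d|^{-40}$, so very few of them matter. On the line $\tau=5/2+{\rm i}y$, the terms with $\gamma=ST^{-2}$ and $ST^{-3}$ are complex conjugates of each other, and $\rho(ST^{-j})^{-1}n_0=(1,-\sqrt2\,\omega^j,-\sqrt2\,\omega^{-j})^{\rm T}/\sqrt5$. Separating these two terms and that of the identity, we obtain
\begin{equation}
C_{\rm B}\propto\begin{pmatrix}\cos\Theta\\-\sqrt2\cos(\Theta+4\pi/5)\\-\sqrt2\cos(\Theta-4\pi/5)\end{pmatrix}
+\frac{\sqrt5}{2}\left(\frac14+y^2\right)^{20}(n_0+\Delta)\;,\qquad \Theta\equiv38\arctan2y\;.
\label{eq:CBline}
\end{equation}
Here $\Delta$ is the sum of the remaining terms, which is bounded in Appendix~\ref{app:B}.

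\section{Minimal Seesaw Models}\label{sec:msm}

\subsection{Two viable scenarios}

\begin{table}[t]
\centering
\caption{Representations, characters and weights. A field of weight $k_I$ transforms with the factor $(c\tau+d)^{-k_I}$. The two cases assign different charges only to $E^{\rm C}_3$.}
\label{tab:charges}
\vspace{0.3cm}
\begin{tabular}{cccccccc}
\toprule
 & $L$ & $N^{\rm C}$ & $E^{\rm C}_1$ & $E^{\rm C}_2$ & $E^{\rm C}_3$ (Case A) & $E^{\rm C}_3$ (Case B) & Higgs\\
\midrule
$A^\prime_5$ & ${\bf 3}$ & $\widehat{\bf 2}^\prime$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 1}$ & ${\bf 1}$\\
$Z_6$ & $\chi^{-1}$ & $1$ & $\chi$ & $\chi$ & $\chi^2$ & $\chi$ & $1$\\
$k_I$ & $2$ & $1$ & $2$ & $0$ & $6$ & $-40$ & $0$\\
\bottomrule
\end{tabular}
\end{table}

The assignments are listed in Table~\ref{tab:charges}. Recall that ${\bf 3}\otimes\widehat{\bf 2}^\prime=\widehat{\bf 6}$ and that the symmetric square of $\widehat{\bf 2}^\prime$ is ${\bf 3}^\prime$. By Sec.~\ref{sec:forms}, the complete set of lepton Yukawa and Majorana mass terms is
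\begin{align}
{\cal W}={}&\left[\gamma_1(L\cdot Z)E^{\rm C}_1+\gamma_2(L\cdot Y)E^{\rm C}_2+\gamma_3(L\cdot C)E^{\rm C}_3\right]H_{\rm d}\nonumber\\
&+g\,\eta^4\left[LN^{\rm C}Y^{(1)}_{\widehat{\bf 6}}\right]_{\bf 1}H_{\rm u}+\frac12\Lambda\left[N^{\rm C}N^{\rm C}Y^{(2)}_{{\bf 3}^\prime}\right]_{\bf 1}\;.
\label{eq:W}
\end{align}
The phases of $\gamma_{1,2,3}$, $g$ and $\Lambda$ can be absorbed into the fields, and only $g^2/\Lambda$ enters $M_\nu$. As in Ref.~\cite{WYZ}, we take minimal kinetic terms, neglect renormalization-group running, and use $m_e=0.48307~{\rm MeV}$, $m_\mu=0.101766~{\rm GeV}$ and $m_\tau=1.72856~{\rm GeV}$. Throughout, we work on the branch where $\gamma_1$, $\gamma_2$ and $\gamma_3$ set $m_e$, $m_\mu$ and $m_\tau$, respectively.

For real couplings, CP is unbroken when $\tau$ lies on the boundary of the fundamental domain or on one of its images~\cite{NPPT}. Such a vacuum is described by one real coordinate. Both of our solutions are of this kind, with
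\begin{equation}
\tau_0=5/2+0.6835\,{\rm i}\;,
\label{eq:tau0}
\end{equation}
which is equivalent to the point $-0.303+0.953\,{\rm i}$ on the unit circle. The observables at $\tau_0$ are collected in Table~\ref{tab:results}. They are obtained from the closed formulas of Sec.~\ref{sec:exact}. No $\chi^2$ minimization is involved, and we do not claim that the solutions are unique.

\begin{itemize}
\item \emph{Case A} is supersymmetric, with $C=\eta^{-4}C_{\rm A}$. It has eight real parameters in general, seven with gCP, which makes $\kappa$ real, and six if the vacuum also preserves CP. In the last case $y$ and $\kappa$ are adjusted to $\Delta m^2_{21}/\Delta m^2_{31}$ and $\theta_{12}$, while $\theta_{13}$, $\theta_{23}$ and the phases follow. For $\kappa=0.255$, all six oscillation parameters are inside their $2\sigma$ ranges.

\item \emph{Case B} is non-supersymmetric, with $C=C_{\rm B}$. Equation~(\ref{eq:W}) is then read as a Lagrangian for two-component fermions, with $H_{\rm u}$ and $H_{\rm d}$ replaced by the Higgs doublet and its conjugate. All the couplings can be made real, so there are six real parameters without imposing CP, and five in a CP-conserving vacuum. Four of them set the charged-lepton masses and the neutrino mass scale. The remaining one, $y$, places $\Delta m^2_{21}$ and $\theta_{12}$ inside their $1\sigma$ ranges, $\delta$ inside its $2\sigma$ range, and $\theta_{13}$ and $\theta_{23}$ inside their $3\sigma$ ranges. The weight $-38$ is a discrete choice, made to obtain the observed $\theta_{12}$. It is much larger in magnitude than the weights used in the surveys of Refs.~\cite{LiDing,LLGWD}.
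\end{itemize}

\begin{table}[t]
\centering
\caption{Parameter counts and observables at $\tau_0$, with $m_1=0$. The charged-lepton masses are reproduced exactly. The error is below $5\times10^{-5}$ for $\sin^2\theta_{13}$ and below $2\times10^{-4}$ for $\sin^2\theta_{12}$ and $\sin^2\theta_{23}$. The Majorana phase $\sigma$ is defined as in Ref.~\cite{WYZ}.}
\label{tab:results}
\vspace{0.3cm}
\begin{tabular}{lcc}
\toprule
 & Case A ($\kappa=0.255$) & Case B\\
\midrule
Real parameters, CP not imposed & 8 & 6\\
Real parameters, gCP imposed & 7 & 6\\
Real parameters, CP unbroken & 6 & 5\\
\midrule
$\Delta m^2_{31}/(10^{-3}~{\rm eV}^2)$ (input) & 2.509 & 2.509\\
$\Delta m^2_{21}/(10^{-5}~{\rm eV}^2)$ & 7.475 & 7.475\\
$\sin^2\theta_{12}$ & 0.2966 & 0.3062\\
$\sin^2\theta_{13}$ & 0.02114 & 0.02086\\
$\sin^2\theta_{23}$ & 0.5560 & 0.5674\\
$(\delta,\sigma)$ & $(\pi,0)$ & $(\pi,0)$\\
$m_\beta/{\rm meV}$ & 8.65 & 8.65\\
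$m_{\beta\beta}/{\rm meV}$ & 3.57 & 3.64\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Exact results}\label{sec:exact}

We exchange $L_2$ and $L_3$ and work with the complex conjugates of all the mass matrices, which only reverses the signs of the CP-violating phases. Up to scalar factors, the columns of $M_l$ are then $Z$, $Y$ and $C$. The contractions given in Ref.~\cite{WYZ} yield $M_{\rm D}\propto{\cal D}$ and $M_{\rm R}\propto{\cal R}$, where
\begin{equation}
{\cal D}=\begin{pmatrix}5\sqrt2\,z^4&5\sqrt2\,z\\3+t&10z^2\\-10z^3&3t-1\end{pmatrix},\qquad
{\cal R}=\begin{pmatrix}-10z^3(2-t)&-w\\-w&10z^2(1+2t)\end{pmatrix}.
\end{equation}

First, we compute $M_\nu$. One finds $\det{\cal R}=-100t(2-t)(1+2t)-w^2=-I_4$ and
\begin{equation}
{\cal D}^{\rm T}PY=5\sqrt2\begin{pmatrix}z^4\left[(1-36t-t^2)+(3+t)^2-10(1-3t)\right]\\ z\left[(1-36t-t^2)+10t(3+t)-(1-3t)^2\right]\end{pmatrix}=0\;.
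\end{equation}
The symmetric matrix $K\equiv{\cal D}\,({\rm adj}\,{\cal R})\,{\cal D}^{\rm T}$ thus annihilates $PY$, and so does $YY^{\rm T}-I_4P$. Wherever the first component $Y_1$ is nonzero, a symmetric matrix with this property is determined by its lower-right $2\times2$ block. For $K$ this block is
\begin{align}
K_{22}&=10z^2\left[(1+2t)(3+t)^2+2w(3+t)-100t(2-t)\right]=3Y^2_2\;,\nonumber\\
K_{33}&=10z^3\left[100t(1+2t)+2w(1-3t)-(2-t)(1-3t)^2\right]=3Y^2_3\;,\nonumber\\
K_{23}&=-100tw-w(3+92t-3t^2)=3(Y_2Y_3-I_4)\;.
\end{align}
Hence $K=3(YY^{\rm T}-I_4P)$ as a polynomial identity, and Eq.~(\ref{eq:seesaw}) becomes
\begin{equation}
M_\nu=\mu\left(\frac{YY^{\rm T}}{Y\cdot Y}-P\right),
\label{eq:Mnu}
\end{equation}
where the overall scale $\mu\propto g^2/\Lambda$ can be taken positive.

Then, we diagonalize this matrix. Define
\begin{equation}
r\equiv\frac{|Y\cdot Y|}{|Y|^2}\leq1\;,\qquad \varrho\equiv\frac{r}{\sqrt{1-r^2}}\;.
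\end{equation}
We may assume $0<r<1$, since $r=0$ makes $M_{\rm R}$ singular and $r=1$ gives two equal masses. The unit vector $u_1\propto PY^*$ satisfies $M_\nu u^*_1=0$. Let $u_2$ be a unit vector orthogonal to $Y$ and $u_1$, so that $M_\nu u^*_2=-\mu Pu^*_2$. The antiunitary map $v\mapsto Pv^*$ exchanges the directions of $Y$ and $u_1$, and therefore preserves that of $u_2$. Thus $u_2$ is a mass eigenvector with mass $\mu$. The mass of the third orthonormal vector $u_3$ follows from ${\rm Tr}(M_\nu M^\dagger_\nu)=\mu^2(r^{-2}-2+3)$. The exact spectrum is
\begin{equation}
\left\{0,\;\mu,\;\mu/r\right\}.
\label{eq:masses}
\end{equation}
Since $|u^\dagger_1Y|=r|Y|$, the phases of the basis vectors can be chosen such that
\begin{equation}
Y/|Y|=-r\,u_1+\sqrt{1-r^2}\,u_3\;.
\label{eq:Ybasis}
\end{equation}

Next, we turn to the charged leptons. Let $v_\tau$, $v_\mu$ and $v_e$ be the orthonormal vectors obtained by the Gram--Schmidt procedure from $C$, $Y$ and $Z$, in this order, and let
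\begin{equation}
\xi\equiv\frac{v^\dagger_\tau Y}{v^\dagger_\mu Y}\;,\qquad
\xi_1\equiv\frac{v^\dagger_\tau Z}{v^\dagger_eZ}\;,\qquad
\xi_2\equiv\frac{v^\dagger_\mu Z}{v^\dagger_eZ}\;.
\end{equation}
Suppose that $|\xi|\leq1.1$ and $|\xi_1|,|\xi_2|\leq6$, as is the case for both of our solutions. We prove in Appendix~\ref{app:A} that $\gamma_{1,2,3}$ can then be chosen to reproduce the charged-lepton masses exactly, and that the unit eigenvectors of $M_lM^\dagger_l$ satisfy
\begin{equation}
|u_e-v_e|<6.2\,\frac{m^2_e}{m^2_\mu}<1.4\times10^{-4}\;,\qquad
\left|u_\tau-v_\tau-\xi^*\frac{m^2_\mu}{m^2_\tau}v_\mu\right|<10^{-4}\;.
\label{eq:bounds}
\end{equation}
The flavor mixing matrix has the elements $U_{\alpha i}=u^\dagger_\alpha u_i$ in the NO case.

The sum rule now follows. To the accuracy of Eq.~(\ref{eq:bounds}), $u_e$ is orthogonal to $Y$, so the first term of Eq.~(\ref{eq:Mnu}) annihilates $u^*_e$. Therefore
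\begin{equation}
m^2_\beta\equiv\sum_im^2_i|U_{ei}|^2=|M_\nu u^*_e|^2=\mu^2\;,
\label{eq:mbeta}
\end{equation}
independently of $\tau$ and $C$. In the IO case $\mu=m_1$, and Eq.~(\ref{eq:mbeta}) gives $\tan^2\theta_{13}=\sin^2\theta_{12}\,\Delta m^2_{21}/|\Delta m^2_{31}|$. This is below $0.011$ throughout the $3\sigma$ ranges of Ref.~\cite{Capozzi}, so the IO case is excluded. In the NO case $\mu=m_2$ and $r=m_2/m_3$. Unitarity turns Eq.~(\ref{eq:mbeta}) into $\Delta m^2_{32}|U_{e3}|^2=\Delta m^2_{21}|U_{e1}|^2$, that is,
\begin{equation}
\tan^2\theta_{13}=\cos^2\theta_{12}\,\frac{\Delta m^2_{21}}{\Delta m^2_{32}}\;.
\label{eq:sumrule}
\end{equation}
With the inputs of Table~\ref{tab:fit} and uncorrelated errors, this predicts $\sin^2\theta_{13}=0.0209\pm0.0003$, which is $2.1\sigma$ below the measured $0.0222\pm0.0006$.

Finally, we determine the other two angles. Write $v_\tau=C/|C|=\sum_ic_iu_i$. By Eq.~(\ref{eq:Ybasis}), the orthogonality of $v_e$ to $Y$ gives $U_{e3}=\varrho\,U_{e1}$. Its orthogonality to $C$ then gives $U_{e1}(c_1+\varrho c_3)+U_{e2}c_2=0$. Within the errors of Eq.~(\ref{eq:bounds}), we arrive at
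\begin{equation}
\tan\theta_{12}=\frac{|c_1+\varrho c_3|}{|c_2|}\;,\qquad
\cos\theta_{23}\cos\theta_{13}=\left|c_3+\xi^*\frac{m^2_\mu}{m^2_\tau}\,u^\dagger_3v_\mu\right|.
\label{eq:angles}
\end{equation}
These formulas also hold for complex $\kappa$ and for $\tau$ away from the CP-invariant lines. Their evaluation at $\tau_0$ in Appendix~\ref{app:B} gives Table~\ref{tab:results}.

\section{Summary}\label{sec:sum}

We have solved exactly the $A^\prime_5$ minimal seesaw sector built from the weight-one sextet and the weight-two ${\bf 3}^\prime$. Its effective mass matrix, Eq.~(\ref{eq:Mnu}), is determined by the single triplet $Y$. If $Y$ also generates the muon mass, then the ordering is normal and $m_\beta=m_2$, which is the sum rule in Eq.~(\ref{eq:sumrule}).

Two complete models follow. Without CP symmetry, the holomorphic \emph{Case A} needs eight real parameters, compared with ten in the general model of Ref.~\cite{WYZ} and nine in Ref.~\cite{YLD}. The non-holomorphic \emph{Case B} needs six, compared with seven in the most economical $A^\prime_5$ models with gCP~\cite{YLD,LiDing}. Both have solutions with unbroken CP, where the numbers drop to six and five. To our knowledge, no other modular model accommodates the charged-lepton masses and all the oscillation data with five continuous parameters.

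These results have several limitations. We have assumed the CP-conserving vacuum and have not derived it from a potential. In that vacuum, the CP violation needed for the quark sector and for baryogenesis must have another source. \emph{Case B} requires a large weight and agrees with the data only at the $3\sigma$ level. As in other bottom-up models, non-minimal kinetic terms would modify the predictions~\cite{CRR}.

The models can be tested soon. Both would be excluded by a one-percent measurement of $\sin^2\theta_{13}$ if all the present central values persist. The solutions in Table~\ref{tab:results} would also be excluded by a first-octant $\theta_{23}$ or by the discovery of CP violation in neutrino oscillations.

\appendix

\section{Diagonalization of the charged-lepton mass matrix}\label{app:A}

In the basis $(v_\tau,v_\mu,v_e)$, with the columns ordered as $(C,Y,Z)$, we have
\begin{equation}
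M_l=\begin{pmatrix}a&b\xi&c\xi_1\\0&b&c\xi_2\\0&0&c\end{pmatrix},
\end{equation}
where $a,b,c>0$ are proportional to $\gamma_3,\gamma_2,\gamma_1$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $m^2_e,m^2_\mu,m^2_\tau$. The masses are reproduced if and only if $a^2b^2c^2=s_3$ and
\begin{align}
a^2&=s_1-b^2\left(1+|\xi|^2\right)-c^2\left(1+|\xi_1|^2+|\xi_2|^2\right),\nonumber\\
a^2b^2&=s_2-a^2c^2\left(1+|\xi_2|^2\right)-b^2c^2\left(1+|\xi|^2+|\xi\xi_2-\xi_1|^2\right).
\end{align}
Eliminate $c^2$, and regard these equations as a fixed-point problem for the pair $a^2/m^2_\tau$ and $a^2b^2/(m^2_\tau m^2_\mu)$. We have $m^2_\mu/m^2_\tau=3.466\times10^{-3}$, $m^2_e/m^2_\mu=2.253\times10^{-5}$, $|\xi|\leq1.1$ and $|\xi_{1,2}|\leq6$. The right-hand sides therefore map the square $[0.99,1.01]^2$ continuously into $[0.9956,1.0035]\times[0.9991,1.0001]$. Brouwer's theorem provides a solution, for which $a^2$, $b^2$ and $c^2$ are within $0.5\%$ of $m^2_\tau$, $m^2_\mu$ and $m^2_e$.

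For the heaviest eigenvector of $M_lM^\dagger_l$, write $u_\tau\propto(1,x)^{\rm T}$ with $x\in\mathbb C^2$. The eigenvalue equation gives
\begin{equation}
x=(m^2_\tau-B)^{-1}\begin{pmatrix}b^2\xi^*+c^2\xi_2\xi^*_1\\c^2\xi^*_1\end{pmatrix},
\end{equation}
where $B$ is the lower-right block of $M_lM^\dagger_l$, whose norm is at most $b^2+37c^2<0.0036\,m^2_\tau$. The column vector differs from $(m^2_\mu\xi^*,0)^{\rm T}$ by less than $0.007\,m^2_\mu$. Thus $x$ differs from $(\xi^*m^2_\mu/m^2_\tau,0)^{\rm T}$ by less than $5\times10^{-5}$. Normalization changes the vector by less than $10^{-5}$, which proves the second bound in Eq.~(\ref{eq:bounds}).

For $u_e$ we apply the same argument to $(M_lM^\dagger_l)^{-1}$, whose largest eigenvalue is $m^{-2}_e$. The rows of $M^{-1}_l$ are $(1,-\xi,\xi\xi_2-\xi_1)/a$, $(0,1,-\xi_2)/b$ and $(0,0,1)/c$. The off-diagonal part of the third column of $(M_lM^\dagger_l)^{-1}$ thus has norm at most $6/b^2+19/a^2<6.1/m^2_\mu$, and the upper-left block has norm below $1.02/m^2_\mu$. The tangent of the angle between $u_e$ and $v_e$ is then at most $6.1\,m^2_e/(m^2_\mu-1.02\,m^2_e)$, which proves the first bound.

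\section{Evaluation at the benchmark point}\label{app:B}

At $\tau_0$ one has $q^{1/5}=-0.423623$ and $q=-0.0136426$, so that $z=-0.429481$ and $t=-0.0146124$. Equation~(\ref{eq:YZ}) gives
\begin{equation}
Y=(1.52583,\,-3.17002,\,0.71823)^{\rm T}\;,\qquad Z=(-0.66617,\,-0.87815,\,-2.56720)^{\rm T}\;.
\end{equation}
Hence $|Y|^2=12.89303$, $I_4=-2.22543$, $I_6=6.49092$, $r=0.172607$ and $\varrho=0.175237$. For $m_3=50.09~{\rm meV}$ we get $m_2=8.646~{\rm meV}$. The neutrino eigenvectors are
\begin{equation}
(u_1,u_2,u_3)=\begin{pmatrix}0.42494&0.75067&0.50588\\0.20003&0.46717&-0.86125\\-0.88284&0.46717&0.04837\end{pmatrix}.
\end{equation}
Components in this basis will be written in square brackets. We have
\begin{gather}
Y=[-0.61978,\,0,\,3.53679]\;,\qquad Z=[1.80771,\,-2.10963,\,0.29513]\;,\nonumber\\
P(Z\times Y)=[0,\,-6.5764,\,-7.5750]\;.
\end{gather}
For \emph{Case A}, Eq.~(\ref{eq:CA}) with $\kappa=0.255$ gives $C_{\rm A}=[-14.8032,\,17.4254,\,19.8991]$.

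For \emph{Case B}, we first bound $\Delta$. Every term in it has $|c\tau_0+d|\geq2y=1.367$. With $d^\prime=d+2c$, one also has $|c\tau_0+d|^2\geq(c^2+d^{\prime2})/3$. The sum of $(c^2+d^{\prime2})^{-2}$ over nonzero integer pairs, taken up to sign, is less than $3.1$. It follows that
\begin{equation}
|\Delta|\leq9\times3.1\times1.367^{-36}<4\times10^{-4}\;.
\end{equation}
The prefactor of $n_0+\Delta$ in Eq.~(\ref{eq:CBline}) is $0.00145$, so $\Delta$ contributes less than $10^{-6}$. With $\Theta=244.911^\circ$ modulo $360^\circ$, we find
\begin{equation}
C_{\rm B}\propto(-0.42257,\,-1.23796,\,0.26769)^{\rm T}=[-0.66352,\,-0.77049,\,0.86536]\;.
\end{equation}

The Gram--Schmidt procedure now yields the following values.
\begin{center}
\begin{tabular}{ccc}
\toprule
 & Case A & Case B\\
\midrule
$v_\tau$ & $[-0.48838,\,0.57489,\,0.65650]$ & $[-0.49694,\,-0.57706,\,0.64811]$\\
$v_\mu$ & $[0.27016,\,-0.61575,\,0.74018]$ & $[0.27153,\,0.60595,\,0.74772]$\\
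$v_e$ & $[0.82976,\,0.53885,\,0.14541]$ & $[0.82421,\,-0.54756,\,0.14443]$\\
$(\xi,\xi_1,\xi_2)$ & $(1.071,\,-4.68,\,4.94)$ & $(1.050,\,0.19,\,-0.21)$\\
$|U_{\tau3}|$ & $0.65925$ & $0.65083$\\
\bottomrule
\end{tabular}
\end{center}
The hypotheses of Appendix~\ref{app:A} hold in both cases, and Eqs.~(\ref{eq:sumrule}) and (\ref{eq:angles}) give the angles in Table~\ref{tab:results}.

It remains to fix the phases. The mixing matrix is real, so $\delta$ is $0$ or $\pi$. For these angles the rephasing invariant $U_{e1}U_{e3}U_{\tau1}U_{\tau3}$ has the sign of $\cos\delta$. It is negative in both cases, and hence $\delta=\pi$. Since $Y$ is real, $I_4<0$ and $Pu_2=u_2$, Eq.~(\ref{eq:Mnu}) gives $M_\nu u_2=-m_2u_2$ and $M_\nu u_3=-m_3u_3$. The equal signs imply $\sigma=0$ and $m_{\beta\beta}=m_2|U_{e2}|^2+m_3|U_{e3}|^2$.

\end{document}
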